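# Maxed Out: Uniqueness of Equilibrium in First-Price Auctions with Private Budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first-price auctions in which each bidder privately knows her value and her budget. Types are independent and identically distributed across bidders. We show that the auction has exactly one equilibrium whenever the joint density of value and budget is positive and continuous on a rectangle and Lipschitz in the value. The result holds for any number of bidders and any reserve price. It covers mixed and asymmetric strategies, and it requires neither continuous bids nor the monotonicity condition of Che and Gale (1998). If we assume only that values and budgets are atomless, equilibria exist and are symmetric, but there can be more than one. (JEL C72, D44, D82)

Keywords: first-price auctions, budget constraints, multidimensional types, uniqueness of equilibrium

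&nbsp;

Bidders often cannot pay what an object is worth to them. Accounts of spectrum auctions, for example, give budgets a central role (Cramton, 1995; Bulow, Levin, and Milgrom, 2017). In the standard model of such markets, due to Che and Gale (1998), each bidder privately draws a value $v$ and a budget $w$. Under an additional monotonicity condition on the type distribution, they obtain a unique symmetric equilibrium of the first-price auction with bids of the form $\min\{\gamma(v),w\}$. Yet this form can fail even when values and budgets are independent and uniform. To our knowledge, it has remained open whether equilibrium is unique in general. The doubt is a real one: in a model that allows interdependent values, Kotowski (2020) shows that budgets can produce several symmetric equilibria.

We settle the question for independent private values. Under any positive, sufficiently smooth density, the auction has exactly one equilibrium (Theorem 2). A bidder's value and budget may be correlated, and the density need not satisfy any shape restriction.

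The difficulty is that bids can jump. When many rivals are stuck at similar budgets, a wealthy bidder may prefer to leap over all of them. Her decision changes the competition at the low bids she leaves behind, and it depends on the competition at the high bids she moves to. Equilibrium therefore cannot be traced from the bottom up by a differential equation. We instead compare two candidate equilibria directly.

We first show that all bidders have the same bid distribution (Theorem 1). We then view a symmetric equilibrium as a market for ranks. The supply of ranks is fixed, and the bid distribution sets their prices. If some ranks are cheaper in one equilibrium than in another, the same types buy those ranks in both, and these are exactly the types who gain (Lemma 3). As a group, they win equally often in the two equilibria. By the envelope theorem, however, a gain in payoff must come from a gain in winning probability at lower values. When the density of values is decreasing, these two facts conflict.

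For a general density, we restore the conflict by putting more weight on low ranks. A single weighting works for all bidders except those who would jump if their budget were slightly larger. The main technical step shows that such bidders are rare relative to bidders who spend their entire budget (Lemma 4). Some regularity of the distribution is needed: when it has no density, equilibrium need not be unique (Proposition 1).

The closest papers are Che and Gale (1998) and Kotowski (2020). The latter gives sufficient conditions for a symmetric pure equilibrium with two bidders, and both the discontinuous bids and the possibility of multiplicity are his findings. Che and Gale (1996) and Bobkova (2020) solve first-price auctions in which values are known and only budgets are private. Our formula for the payoff of the lowest value adapts their reasoning. Che and Gale (2006) compare revenues across formats for arbitrary type distributions. Fang and Parreiras (2002) and Kotowski and Li (2014) study second-price and all-pay auctions with budgets.

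For one-dimensional types, uniqueness results include Maskin and Riley (2003), Lebrun (2006), and McAdams (2007). Chawla and Hartline (2013) rule out asymmetric equilibria in a class of symmetric auctions without budgets. Existence is the routine part of our analysis. General results are in Reny (1999) and Jackson and Swinkels (2005), and we give a short direct proof by passing to the limit from finite grids, as in Athey (2001). The view of a contest as a market for ranks appears in Olszewski and Siegel (2016, 2022), and Lemma 3 is a continuum version of the decomposition lemma of Demange and Gale (1985).

Section 1 illustrates the problem and the argument with uniform distributions. Section 2 sets up the model, and Section 3 states the results. Section 4 discusses computation and the limits of the analysis, and Section 5 concludes. All proofs are in Appendix A.

## 1 Example

There are two bidders and no reserve price. Values are uniform on $[0,1]$, budgets are uniform on $[1/4,3/8]$, and all draws are independent. Let $H(b)$ be the probability that a rival bids at most $b$. This section is for illustration, and no later proof relies on it.

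### 1.1 Why bids jump

Suppose that bids took the form $\min\{\gamma(v),w\}$ with $\gamma$ continuous and strictly increasing. No budget binds below $1/4$, so the textbook argument gives $\gamma(v)=v/2$ for $v\le 1/2$. A bidder with value $1/2$ would bid $1/4$ and earn $1/8$.

Now consider the bid $5/16$. A rival exceeds it only if her value is above $1/2$ and her budget is above $5/16$. This event has probability $1/4$. The bid therefore earns at least $\frac{3}{16}\cdot\frac34=\frac{9}{64}>\frac18$. Bidders with values near $1/2$ and budgets above $5/16$ would deviate, so no equilibrium has this form.

### 1.2 Comparing two equilibria

Suppose that $H$ and $\tilde H$ are both equilibrium bid distributions, with payoffs $U$ and $\tilde U$. Let $D=\max\{U-\tilde U,0\}$ be a type's gain from the first equilibrium.

The types who gain occupy the same ranks in both equilibria, so their average change in winning probability is zero. By the envelope theorem, each such type's change in winning probability is $\partial D/\partial v$. Since values are uniform and $D(0,w)=0$,

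$$0=E\left[\frac{\partial D}{\partial v}\right]=E\big[D(1,w)\big].$$

Hence the bidder with the highest value never gains. She is willing to bid her whole budget whenever anyone else bids that much, so $H$ cannot exceed $\tilde H$ at such budget levels.

This calculation says nothing about bids below the lowest budget. It also breaks down when the density of values increases, because integration by parts then produces a term of the wrong sign. Section 3.2 deals with both problems.

## 2 Model

There are $n\ge2$ risk-neutral bidders and one object. Each bidder privately observes a type $(v,w)$, consisting of a value and a budget. Types are drawn independently across bidders from a distribution $\mu$ with compact support in $\mathbb R_+^2$. Let $\underline v,\bar v$ and $\underline w,\bar w$ be the extreme points of the supports of the two marginals.

The reserve price is $r\ge0$. A bidder either abstains or submits a bid $b\in[r,w]$. The highest bid wins, with ties broken uniformly at random. The winner receives $v-b$, and everyone else receives zero. We record abstention as the action $-1$ and write $H_i$ for the cdf of bidder $i$'s action.

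**Definition 1.** An *equilibrium* is a profile of measurable, possibly mixed, strategies in which almost every type of every bidder uses only best responses. It is *symmetric* if $H_1=\dots=H_n$.

To avoid trivialities, we suppose that $\min\{v,w\}>r$ with positive probability. We use two assumptions, the second of which implies the first.

**Assumption 1.** Both marginals of $\mu$ are atomless.

**Assumption 2.** $\mu$ has a density $f$ on $[\underline v,\bar v]\times[\underline w,\bar w]$ that is continuous, strictly positive, and Lipschitz in $v$, uniformly in $w$.

Budgets may exceed $\bar v$, so some bidders may be effectively unconstrained. Define

$$\ell=\min\{\underline v,\underline w\},\qquad \underline b=\max\{r,\ell\},\qquad v_0=\max\{r,\underline v\},\qquad w_0=\max\{r,\underline w\}.$$

A type is *active* if $\min\{v,w\}>\underline b$. Under Assumption 1, almost every inactive type has $\min\{v,w\}<r$.

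### 2.1 Winning probabilities

Our first lemma allows us to ignore the tie-breaking rule.

**Lemma 1.** *Under Assumption 1, every equilibrium has the following properties.*

1. *Almost every inactive type abstains, and $H_j(b)>0$ for all $j$ and all $b>\underline b$.*
2. *Almost every active type of bidder $i$ earns*
$$U_i(v,w)=\max_{r\le b\le w}\,(v-b)\prod_{j\ne i}H_j(b)>0,$$
*and her bids attain this maximum.*
3. *If the equilibrium is symmetric, the common cdf $H$ is continuous on $[r,\infty)$, and $H(\underline b)$ equals the probability of being inactive.*

### 2.2 Cutoff structure of bids

Fix a symmetric equilibrium, and let $x=H^{n-1}$ be the winning probability. For $v\ge v_0$ and $w>\underline b$, write

$$U(v,w)=\max_{\underline b\le b\le w}(v-b)\,x(b),$$

and let $\beta(v,w)$ be the largest maximizer. It is nondecreasing in $w$.

**Lemma 2.** *Let Assumption 1 hold, and fix $w>\underline b$.*

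1. *If $v_0<v<v'$, every maximizer for $(v,w)$ is at most every maximizer for $(v',w)$. The maximizer is thus unique for all but countably many $v$. The function $U(\cdot,w)$ is Lipschitz, with derivative $x(\beta(\cdot,w))$ almost everywhere.*
2. *$U(v_0,w)$ is the same in all symmetric equilibria.*
3. *If Assumption 2 holds and $w\in[\underline w,\bar w]$, then $\beta(\cdot,w)$ is strictly increasing on the set of $v\in(v_0,\bar v]$ where it is below $w$.*

For each budget, then, there is a cutoff value above which a bidder spends everything. Below the cutoff, her bid rises with her value, possibly with jumps. Under Assumption 2, almost every active type bids $\beta(v,w)$, so $H$ determines all strategies.

## 3 Main results

### 3.1 Existence and symmetry

We begin with a result that needs no density.

**Theorem 1.** *Under Assumption 1:*

1. *An equilibrium exists.*
2. *Every equilibrium is symmetric.*

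To see the idea behind statement 2, compare bidders $i$ and $j$. At any bid, the ratio of $i$'s winning probability to $j$'s is $H_j/H_i$. Bids at which this ratio exceeds some $\lambda>1$ are especially attractive to $i$, so she uses them at least as often as $j$. But the ratio of the two cdfs can be that high only if $j$ uses those bids more often than $i$.

### 3.2 Uniqueness

Let Assumption 2 hold, and consider two symmetric equilibria $H$ and $\tilde H$. A tilde marks the objects associated with $\tilde H$. Define

$$S=\{b\ge\underline b: H(b)>\tilde H(b)\},\qquad T=\{\text{active }(v,w):U(v,w)>\tilde U(v,w)\}.$$

Thus $S$ contains the bids that win more often under $H$, and $T$ contains the types who prefer $H$.

**Lemma 3.** *Among active types, the sets $T$, $\{\beta\in S\}$, and $\{\tilde\beta\in S\}$ coincide up to null sets. For every continuous $\varphi:[0,1]\to\mathbb R$,*

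$$E\Big[\big(\varphi(x(\beta))-\varphi(\tilde x(\tilde\beta))\big)\mathbf 1_T\Big]=0.\tag{1}$$

The example used $\varphi(y)=y$. In general, we choose a concave $\varphi$ whose slope falls fast enough to offset any increase in the density. We calibrate this slope to the bids of a reference budget $w^*$ slightly above $\inf S$. The calibration suits every type who bids as she would with budget $w^*$. Two other groups require attention.

**Definition 2.** An active type $(v,w)$ is *constrained* if $\beta(v,w)=w$. Given $w^*$, it is *fragile* if $\beta(v,w)<w<w^*$ and $\beta(v,w)$ is not a maximizer for $(v,w^*)$.

A fragile bidder leaves money unspent, but would jump to a higher bid if her budget rose to $w^*$. In our comparison, constrained types contribute with the right sign and fragile types may not. The next lemma bounds the second group by the first.

**Lemma 4.** *Let Assumption 2 hold, and let $w_0\le b_0<w^*\le\bar w$ and $\delta>0$ satisfy*

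$$f(v,w')\le(1+\delta)f(v,w)\quad\text{for all } v \text{ and all } w,w'\in[b_0,w^*].\tag{2}$$

*Then, in any symmetric equilibrium and for every Borel set $B\subset(b_0,w^*)$,*

$$\Pr(\text{fragile},\ \beta\in B)\le\delta\,\Pr(\text{constrained},\ \beta\in B).$$

A short jump is worthwhile only if constrained rivals are dense just above the current bid. By continuity of $f$, they are then almost as dense at the current bid itself. The first-order condition fixes the total density of bids there, which leaves little room for unconstrained bidders.

Lemmas 3 and 4 lead to our main result.

**Theorem 2.** *Under Assumption 2, the first-price auction has exactly one equilibrium, up to null sets of types. In it, inactive types abstain, and the active types of all bidders use the same pure bidding function, which is nondecreasing in value and in budget.*

### 3.3 Multiplicity without a density

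Theorem 1 holds for all atomless marginals. Theorem 2 does not.

**Proposition 1.** *With two bidders and no reserve price, there is a distribution satisfying Assumption 1 that has two equilibria with different expected revenues.*

In the construction, a small group of types lies on a downward-sloping curve in the value-budget plane. In one equilibrium, all of them bid half their value. In the other, all of them bid their entire budget. When the group moves up, the low bids it leaves behind win less often, which makes the move optimal for each member.

## 4 Discussions

In this section, we note a consequence of uniqueness for computation and describe the limits of our results.

### 4.1 Computing the equilibrium

The proof of Theorem 1 uses finite approximations. In the $k$th *grid game*, inactive types abstain, active types choose from the bids $r,r+1/k,r+2/k,\dots$ that do not exceed $\min\{v,w\}$, and a tied bid loses. That proof shows that every limit point of the symmetric equilibria of these games is an equilibrium of the auction. Theorem 2 leaves only one candidate.

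**Corollary 1.** *Under Assumption 2, the bid distributions of any sequence of symmetric equilibria of the grid games converge uniformly to the equilibrium bid distribution of the auction.*

Refining the grid thus approximates the equilibrium without any prior knowledge of where bids jump.

### 4.2 The role of the assumptions

Independence and symmetry across bidders are what allow us to treat ranks as goods in fixed supply. Private values give the envelope formula in Lemma 2. We make no claim about asymmetric bidders, interdependent values, or costly borrowing. There is also a gap between Theorem 2 and Proposition 1. For instance, we do not know whether a positive continuous density suffices without the Lipschitz condition.

## 5 Concluding remarks

Private budgets change the shape of first-price bidding: wealthy bidders may leap over poorer rivals, and the usual differential equation then no longer describes behavior. With independent private values and a smooth positive density, the auction nevertheless makes a single prediction. Its revenue and its allocation are therefore well defined, and comparisons with other formats require no equilibrium selection.

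Our argument relies on market clearing for ranks and does not require solving for bids. Whether it extends to other kinds of multidimensional private information, such as privately known risk aversion, is a natural question for future work.

## Appendix A: Omitted proofs

Throughout, $m=\min\{v,w\}$. Under Assumption 1, the distribution of $m$ is atomless and its support starts at $\ell$.

### A.1 Proof of Lemma 1

*Statement 1.* Let $\ell_j$ be the lowest point in the support of $H_j$, and let $\ell^*=\max_j\ell_j$. Suppose that $\ell^*>\ell$. Then $\ell^*\ge r$, and every bid above $\ell^*$ wins with positive probability.

Take any bidder $j$ with $\ell_j=\ell^*$. A positive mass of her types have $m<\ell^*$. They bid at least $\ell^*$, so they have $w\ge\ell^*>v$. Since they could abstain, they must win with probability zero, so they bid exactly $\ell^*$. It follows that $H_j(\ell^*)>0$ for every bidder $j$, whether or not $\ell_j=\ell^*$. But then the bid $\ell^*$ wins with positive probability, a contradiction.

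Hence $\ell^*\le\ell$, and $H_j(b)>0$ for all $b>\underline b$. If $r\le\ell$, inactive types form a null set. If $r>\ell$, then $\ell^*=-1$ and every bid wins with positive probability, so types with $m<r$ abstain.

*Statement 2.* Let $x_i=\prod_{j\ne i}H_j$. The actual winning probability of a bid $b$ lies between $x_i(b-)$ and $x_i(b)$. Consider an active type whose budget is not an atom of any $H_j$; almost every active type is of this kind. By statement 1, she can earn a positive payoff.

For $r\le b<m$, bids slightly above $b$ secure a payoff arbitrarily close to $(v-b)x_i(b)$. Bidding $w$ earns exactly $(v-w)x_i(w)$. The supremum of her actual payoffs therefore equals $\sup_{r\le b\le w}(v-b)x_i(b)$. An optimal bid $b$ attains this positive supremum and earns at most $(v-b)x_i(b)$. So $b$ is a maximizer, and its actual winning probability is exactly $x_i(b)$.

*Statement 3.* If $H$ had an atom at $b\ge r$, that bid would win with probability strictly below $H(b)^{n-1}$. This contradicts the last sentence. Hence $H$ is continuous on $[r,\infty)$, and $H(r)$ is the probability of being inactive.

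It remains to consider $\underline b=\ell>r$, in which case $H(r)=0$. If $H(\ell)>0$, then $H(b')>0$ for some $b'\in(r,\ell)$. Every type can then earn at least $c=(\ell-b')H(b')^{n-1}>0$. But $H$ rises continuously from zero, so a positive mass of bids satisfy $\bar vH(b)^{n-1}<c$, a contradiction. ∎

### A.2 Proof of Lemma 2

*Statement 1.* Let $b$ and $b'$ be maximizers for $v$ and $v'$. Adding the two optimality inequalities gives $x(b')\ge x(b)$, and $x(b)>0$ because payoffs are positive. If $b'<b$, then $x(b')=x(b)$, and value $v$ strictly prefers $b'$. Hence $b\le b'$.

Values with several maximizers thus correspond to intervals of bids with disjoint interiors, so there are countably many of them. Finally, $U(\cdot,w)$ is a maximum of affine functions with slopes in $[0,1]$. It is therefore Lipschitz, and its derivative, where it exists, is the slope at a maximizer.

*Statement 2.* If $v_0=r$, then $U(v_0,w)=0$. Suppose that $v_0=\underline v>r$, and let $G$ be the cdf of budgets. We claim that

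$$U(\underline v,w)=\max_{\underline b\le b\le w}(\underline v-b)\,G(b)^{n-1}.$$

Both sides are nonnegative. Bids do not exceed budgets, so $H\ge G$ and the left side is at least the right side.

If the left side is positive, let $b$ be its smallest maximizer. Value $\underline v$ strictly prefers $b$ to every lower action, and so does every higher value. Almost every type with a budget above $b$ therefore bids at least $b$. As $H$ has no atom at $b$, we obtain $H(b)\le G(b)$, which proves the claim.

*Statement 3.* Suppose that $\beta(v,w)=\beta(v',w)=b<w$ with $v_0<v<v'\le\bar v$. Take a nondegenerate compact interval $J\subset(v,v')$. By statement 1, $b$ is the unique maximizer for $(s,w)$ for every $s\in J$.

By continuity and compactness, there is $\eta>0$ such that every $s\in J$ strictly prefers $b$ to all bids in $[w,w+\eta]$. So $b$ is the unique maximizer for all types in $J\times(b,w+\eta)$. This set has positive probability because $w\in[\underline w,\bar w]$. Thus $H$ has an atom at $b$, contradicting Lemma 1. ∎

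### A.3 Proof of Theorem 1

*Existence.* A game with an atomless continuum of players, finitely many actions, and payoffs that are measurable in the player and continuous in the distribution of actions has an equilibrium (Schmeidler, 1973). Apply this to the $k$th grid game of Section 4.1, with the active types as players. Given the aggregate cdf $H^k$, which includes the abstainers, a bid $b\le m$ pays $(v-b)H^k(b-)^{n-1}$. Bids above $m$ are assigned the payoff $-1$, so they are never used.

Let $\pi^k$ be the joint law of types and actions in any symmetric equilibrium of this game. Along a subsequence, $\pi^k$ converges weakly to some $\pi$. Under $\pi$, types have law $\mu$, inactive types abstain, and active types bid in $[r,m]$. Let $H$ be the cdf of actions under $\pi$.

We first show that $H$ has no atom at any $b\ge r$. Suppose it has one of size $\alpha>0$. Choose $\eta\in(0,1/4)$ so small that

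$$\Pr(b-\eta<m\le b+\sqrt\eta)<\frac\alpha2\qquad\text{and}\qquad(\sqrt\eta-2\eta)\left(\frac\alpha4\right)^{n-1}>3\eta.$$

For large $k$, the interval $(b-\eta,b+\eta)$ has probability at least $3\alpha/4$ under $H^k$. Put $y=H^k(b-\eta)$. The bids $s>b-\eta$ with $H^k(s-)\le y+\alpha/2$ have probability at least $\alpha/2$, and they all lie below $b+\eta$. By the choice of $\eta$, a positive mass of the types making these bids have $m>b+\sqrt\eta$.

Such a type can move to a grid point $s'\in[b+\eta,b+2\eta]$, where $H^k(s'-)\ge y+3\alpha/4$. Her gain is at least

$$(v-s')\left(\frac\alpha4\right)^{n-1}-(s'-s)\ \ge\ (\sqrt\eta-2\eta)\left(\frac\alpha4\right)^{n-1}-3\eta>0,$$

a contradiction.

It follows that $H^k(\cdot-)$ converges to $H$ uniformly on $[r,\infty)$. Consider the open set of triples $(v,w,b)$, with $b\ge r$, for which some $b'\in[r,m)$ satisfies $(v-b')H(b')^{n-1}>(v-b)H(b)^{n-1}$. Approximating $b'$ by grid points shows that each point of this set has a neighborhood that is $\pi^k$-null for all large $k$. The set is therefore $\pi$-null.

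By continuity, almost every active type's bid is optimal on $[r,m]$. Abstention and bids above $v$ do no better, and ties have probability zero. Abstention is optimal for types with $m<r$. So the conditional law of actions given types under $\pi$ is a symmetric equilibrium strategy.

*Symmetry.* Fix an equilibrium, two bidders $i\ne j$, and $\lambda>1$. Let $R=H_j-\lambda H_i$ and $A=\{b:R(b)>0\}$. By Lemma 1, all bidders abstain with the same probability, so $A$ is a bounded subset of $[r,\infty)$. Write $P_i(A)$ and $P_j(A)$ for the probabilities that $i$ and $j$ bid in $A$, and put $Y=\prod_{l\ne i,j}H_l$.

If an active type of $j$ has a maximizer $b\in A$, then

$$U_i(v,w)\ge(v-b)Y(b)H_j(b)>\lambda(v-b)Y(b)H_i(b)=\lambda U_j(v,w).$$

Any maximizer $b'$ of the same type of $i$ then satisfies

$$(v-b')Y(b')H_j(b')=U_i(v,w)>\lambda U_j(v,w)\ge\lambda(v-b')Y(b')H_i(b'),$$

so $b'\in A$. Since the two bidders have the same type distribution,

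$$P_j(A)\le P_i(A).\tag{3}$$

Because $R$ is right-continuous, $A$ is a countable union of disjoint maximal intervals, none of which contains its right endpoint. Let $I$ be one of them, with left endpoint $a$. If $a\notin I$, then $R(a)\le0$. If $a\in I$, then $R(a-)\le0$ by maximality. In either case, for each $b\in I$, the signed measure $dR$ assigns at least $R(b)>0$ to $I\cap(-\infty,b]$.

Consequently, $P_j(I)>0$ and $dR(I)\ge0$. If $A$ is nonempty, summing over the intervals gives $P_j(A)>0$ and $P_j(A)\ge\lambda P_i(A)$, which contradicts (3). So $H_j\le\lambda H_i$ for every $\lambda>1$. Letting $\lambda\downarrow1$ and exchanging $i$ and $j$ gives $H_i=H_j$. ∎

### A.4 Proof of Lemma 3

By Lemma 1, $H$ and $\tilde H$ are continuous and agree at $\underline b$. They also agree at large bids. Hence $S$ is a countable union of disjoint open intervals $(a,c)$, with $H=\tilde H$ at the endpoints of each. By continuity of $H$,

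$$E\big[\varphi(x(\beta))\mathbf 1_{\{\beta\in S\}}\big]=\sum_{(a,c)}\int_{H(a)}^{H(c)}\varphi(y^{n-1})\,dy=E\big[\varphi(\tilde x(\tilde\beta))\mathbf 1_{\{\tilde\beta\in S\}}\big].\tag{4}$$

If $\tilde\beta\in S$, then $U\ge(v-\tilde\beta)x(\tilde\beta)>\tilde U$. If $U>\tilde U$, then $(v-\beta)x(\beta)>(v-\beta)\tilde x(\beta)$, so $\beta\in S$. Thus

$$\{\tilde\beta\in S\}\subset T\subset\{\beta\in S\}.$$

Taking $\varphi\equiv1$ in (4) shows that the outer sets have the same probability. The three sets therefore coincide up to null sets, and (4) becomes (1). ∎

### A.5 Proof of Lemma 4

Define

$$K(b,v)=\int_v^{\bar v}f(s,b)\,ds,\qquad h(b,v)=\frac{H(b)}{(n-1)(v-b)}\quad\text{for }v>b.$$

For $b\in(b_0,w^*)$, the function $h$ is nondecreasing in $b$ and strictly decreasing in $v$. Where $H'(b)$ exists, the derivative of $(v-b)x(b)$ in $b$ has the sign of $H'(b)-h(b,v)$.

*Step 1: bids have a density on $(b_0,w^*)$.* The bids of constrained types have density $\kappa(b)=K(b,\hat v(b))$. Here $\hat v(b)$ is the infimum of the values $v\in(v_0,\bar v]$ with $\beta(v,b)=b$, or $\bar v$ if there are none.

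Let $N$ be the set of $b\in(b_0,w^*)$ that maximize $(v-\cdot)x(\cdot)$ on $[\underline b,b+\eta]$ for some $v\in[v_0,\bar v]$ and some $\eta>0$. This set is a countable union of closed sets, and it contains all bids of unconstrained types in $(b_0,w^*)$. A value $v$ associated with $b\in N$ exceeds $b$, since otherwise a lower bid would be strictly better. For $b'$ slightly above $b$, optimality gives

$$H(b')\le H(b)\left(\frac{v-b}{v-b'}\right)^{1/(n-1)}.$$

So $N$ is covered by the closed sets

$$N_M=\big\{b\in[b_0,w^*]:\ H(b')-H(b)\le M(b'-b)\text{ for all }b'\in[b,b+1/M]\big\},\qquad M=1,2,\dots$$

The function $H$ is Lipschitz on each $N_M$, so it maps Lebesgue-null subsets of $N$ to null sets. The probability of bidding in a set is at most the Lebesgue measure of its image under the continuous cdf $H$. Hence the bids of unconstrained types have a density $u$ on $(b_0,w^*)$, which vanishes outside $N$.

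It follows that $H$ is absolutely continuous on $[b_0,w^*]$, with $H'=\kappa+u$ almost everywhere. If $b\in N$ has associated value $v$ and $H'(b)$ exists, the first-order condition gives

$$H'(b)=h(b,v).\tag{5}$$

*Step 2: a fragile bid has $u\le\delta\kappa$.* Let $b\in(b_0,w^*)$ be the bid of a fragile type with value $v>v_0$. Suppose that $H'(b)$ exists and equals $\kappa(b)+u(b)$. Since $b$ is optimal for $v$ on $[\underline b,b]$, we have $\kappa(b)\ge K(b,v)$.

Suppose, toward a contradiction, that $u(b)>\delta\kappa(b)$. Then (5) gives $h(b,v)>(1+\delta)K(b,v)$. For every $v'<v$ close enough to $v$, we have $v'>\max\{b,v_0\}$ and

$$h(b,v')>h(b,v)>(1+\delta)K(b,v').\tag{6}$$

Fix such a $v'$ and let $\psi(s)=(v'-s)x(s)$. Then $\psi(b)>0$, and $\psi'(b)<0$ by (5) and (6). We claim that $\psi(s)<\psi(b)$ for all $s\in(b,w^*]$.

If not, let $c$ be the first point of $(b,w^*]$ with $\psi(c)=\psi(b)$. Note that $c<v'$. For $s\in(b,c)$, value $v'$ strictly prefers $b$ to $s$, and so does every lower value. For almost every $s\in(b,c)$, one of two cases applies.

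- If $s\in N$, its associated value $v''$ exceeds $v'$. Then (5) gives $H'(s)=h(s,v'')<h(s,v')$.
- If $s\notin N$, then $H'(s)=\kappa(s)$, and only values above $v'$ are constrained at $s$. By (2) and (6),
$$H'(s)\le K(s,v')\le(1+\delta)K(b,v')<h(b,v')\le h(s,v').$$

Thus $\psi'<0$ almost everywhere on $(b,c)$. As $\psi$ is absolutely continuous, $\psi(c)<\psi(b)$. This contradiction proves the claim.

Letting $v'\uparrow v$ shows that $b$ is optimal for $v$ on $[b,w^*]$. It is also optimal on $[\underline b,b]$, so the type is not fragile. This contradiction shows that $u(b)\le\delta\kappa(b)$.

*Step 3: conclusion.* Fragile types are unconstrained, and by Steps 1 and 2 their bids in $(b_0,w^*)$ almost surely lie where $u\le\delta\kappa$. Therefore

$$\Pr(\text{fragile},\ \beta\in B)\le\int_Bu\,\mathbf 1_{\{u\le\delta\kappa\}}\,db\le\delta\int_B\kappa\,db.\qquad∎$$

### A.6 Proof of Theorem 2

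By Theorem 1 and Lemma 2, it suffices to show that any two symmetric equilibria have the same bid distribution. Suppose that $S=\{H>\tilde H\}$ is nonempty, and let $b_0=\inf S$. Then $\underline b\le b_0<\bar w$. Define

$$D=\max\{U-\tilde U,0\},\qquad d=\max\{x-\tilde x,0\}.$$

By Lemma 2, $D(\cdot,w)$ is Lipschitz, $D(v_0,w)=0$, and

$$D_v=\big(x(\beta)-\tilde x(\tilde\beta)\big)\mathbf 1_T\quad\text{almost everywhere.}\tag{7}$$

Since the bid $\beta$ is also available under $\tilde H$,

$$D\le\bar v\,d(\beta).\tag{8}$$

*Step 1: the weights.* By Assumption 2, there is $\Lambda\ge1$ with $f_v\le(\Lambda-1)f$ wherever the derivative exists. Put $\delta=1/(2\Lambda\bar v)$. If $b_0<w_0$, then $w_0=\underline w$, and we set $w^*=\underline w$. In this case, almost no type is fragile. If $b_0\ge w_0$, we choose $w^*\in(b_0,\bar w)$ so close to $b_0$ that (2) holds. This is possible because $f$ is uniformly continuous and bounded away from zero.

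Let $\beta^*(v)=\beta(v,w^*)$ and $V(b)=\sup\{v\in(v_0,\bar v]:\beta^*(v)\le b\}$, with $V(b)=v_0$ if the set is empty. Define the nonincreasing weight

$$\Psi(b)=e^{-\Lambda V(b)}\,\mathbf 1_{\{b<w^*\}}.$$

By statement 3 of Lemma 2,

$$\Psi(\beta^*(v))=e^{-\Lambda v}\quad\text{whenever }\beta^*(v)<w^*.\tag{9}$$

Let $q(t)=\min\{b\ge\underline b:x(b)\ge t\}$ and $\varphi(y)=\int_0^y\Psi(q(t))\,dt$. We have $q(t)\le b$ when $t<x(b)$, and $q(t)>b$ when $t>x(b)$. Hence

$$\varphi(x(b))-\varphi(y)\ge\Psi(b)\,\big(x(b)-y\big)\quad\text{for all }y\in[0,1].$$

Substituting into (1) and using (7), we obtain

$$0\ge\int_{w_0}^{\bar w}\int_{v_0}^{\bar v}Z\,D_v\,dv\,dw,\qquad\text{where }Z(v,w)=f(v,w)\,\Psi(\beta(v,w)).\tag{10}$$

*Step 2: integration by parts.* Call an active type *secure* if $\beta(v,w)=\beta^*(v)<\min\{w,w^*\}$. Fix $w$.

- If $w\ge w^*$, the values with $\beta(v,w)<w^*$ form an initial interval, and they are secure. All other values have $Z=0$.
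- If $w<w^*$, the values split into three consecutive intervals, some possibly empty. On the first, $\beta^*(v)<w$, and types are secure. On the second, $\beta(v,w)<w\le\beta^*(v)$, and types are fragile, except for the countably many values that have several maximizers at budget $w^*$. On the third, types are constrained.

Let $(v_0,v_1)$ be the interior of the interval on which $\beta(v,w)<\min\{w,w^*\}$. There, $Z(\cdot,w)$ is the product of a Lipschitz function and a nonincreasing one, so its Stieltjes measure satisfies $dZ\le\Lambda Z\,dv$. On the interior of the secure interval, (9) gives $Z=fe^{-\Lambda v}$, so $dZ\le-Z\,dv$. Using $D(v_0,w)=0$ and $D\ge0$,

$$\int_{v_0}^{v_1}ZD_v\,dv=Z(v_1-,w)\,D(v_1,w)-\int_{(v_0,v_1)}D\,dZ\ \ge\ \int_{\text{secure}}ZD\,dv-\Lambda\int_{\text{fragile}}ZD\,dv.$$

Next, almost every constrained type satisfies $D_v\ge d(w)$. If $w\in S$, the type belongs to $T$ by Lemma 3, and $D_v=x(w)-\tilde x(\tilde\beta)\ge d(w)$ because $\tilde\beta\le w$. If $w\notin S$, the type is outside $T$, and $D_v=0=d(w)$.

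Integrating over $w$ and using (8) and (10) gives

$$0\ge E\big[\Psi(\beta)D;\ \text{secure}\big]-\Lambda\bar v\,E\big[\Psi(\beta)d(\beta);\ \text{fragile}\big]+E\big[\Psi(\beta)d(\beta);\ \text{constrained}\big].\tag{11}$$

*Step 3: the contradiction.* The function $\Psi d$ is positive on $B=S\cap(b_0,w^*)$ and zero elsewhere. By Lemma 4, or trivially if $b_0<w_0$, the second expectation in (11) is at most $\delta$ times the third. Since $\Lambda\bar v\delta=1/2$,

$$0\ge E\big[\Psi(\beta)D;\ \text{secure}\big]+\tfrac12E\big[\Psi(\beta)d(\beta);\ \text{constrained}\big].$$

Both terms are nonnegative, so both are zero. By Lemma 3, $D>0$ for almost every type who bids in $B$. Thus almost no secure type and almost no constrained type bids in $B$. By Lemma 4, almost no fragile type does either. Up to a null set, these three groups contain all types who bid below $w^*$, so $B$ has probability zero under $H$.

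However, $S$ has a component $(a,c)$ with $b_0\le a<w^*$. For $b\in(a,\min\{c,w^*\})$,

$$H(b)>\tilde H(b)\ge\tilde H(a)=H(a),$$

so $B$ has positive probability. This contradiction shows that $H\le\tilde H$. Exchanging the two equilibria gives $H=\tilde H$. ∎

### A.7 Proof of Proposition 1

We describe a measure of total mass 25; dividing by 25 gives $\mu$. Define

$$Q(b)=\begin{cases}b, & 0\le b\le11,\\[4pt] \dfrac{121}{22-b}, & 11\le b\le15,\\[8pt] \dfrac{(26-b)^2}{52-3b}, & 15\le b\le16,\end{cases}\qquad\qquad M(a)=\begin{cases}0, & a\le10,\\[4pt] \dfrac{(a-10)^2}{40}, & 10\le a\le11,\\[8pt] \dfrac1{40}, & a\ge11.\end{cases}$$

The function $Q$ is continuous, with $Q(16)=25$ and slope at least 1. The slope of $M$ lies in $[0,1/20]$.

There are two groups of types. *Switchers* are indexed by $a\in[10,11]$, with cumulative mass $M(a)$. Switcher $a$ has value $2a$ and budget $26-a$. The *remaining types* have budgets in $[0,16]$ with cumulative mass $Q-M$, and values that are uniform on $[50,60]$ and independent of budgets. Both marginals are atomless.

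Consider two profiles. In the first, switcher $a$ bids $a$ and the remaining types bid their budgets. In the second, everyone bids her budget. The bid distributions are

$$25H(b)=Q(b)\qquad\text{and}\qquad25\tilde H(b)=Q(b)-M(\min\{b,26-b\}).$$

We multiply all payoffs by 25.

*Remaining types.* Both functions above have slope at least $19/20$ and are at most 25. Since $v-b\ge34$, the payoff has slope at least $34\cdot\frac{19}{20}-25>0$. Bidding the budget is optimal in both profiles.

*Switchers in the first profile.* We claim that

$$(2a-b)\,Q(b)\le a^2\quad\text{for all }b\in[0,26-a],\tag{12}$$

with equality at $b=a$ and at $b=26-a$. For $b\le11$, the left side is $a^2-(a-b)^2$. For $b\in[11,26-a]$, we have $Q(b)=\alpha^2/(2\alpha-b)$ with $\alpha=\min\{11,26-b\}\in[a,11]$. This expression is nonincreasing in $\alpha$ on $(b/2,b]$, so $Q(b)\le a^2/(2a-b)$, with equality when $\alpha=a$. This proves (12), and bidding $a$ is optimal.

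*Switchers in the second profile.* Bidding the budget earns $a^2-(3a-26)M(a)$. For $b\in[11,26-a]$, we have $2a-b\ge3a-26$ and $M(\min\{b,26-b\})\ge M(a)$. By (12), such a bid does no better.

For $b\le11$, put $z=a-10$ and $t=\max\{b-10,0\}$. Since $2a-b\ge9$, the payoff falls short of $a^2$ by

$$(a-b)^2+(2a-b)M(b)\ \ge\ (z-t)^2+\frac{9}{40}t^2\ \ge\ \frac9{49}z^2\ \ge\ \frac7{40}z^2\ \ge\ (3a-26)M(a).$$

So bidding the budget is optimal.

Both profiles are therefore equilibria. Since $\tilde H\le H$, with strict inequality on $(10,16)$, the second raises strictly more expected revenue. ∎
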